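\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathcal{H}_K}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Tx}{T_{\mathbf{x}}}
\newcommand{\fo}{f_\rho}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The Critical Number of Machines for Parallelized Spectral Algorithms}
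\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study kernel regression by one-shot averaging: a sample of size $n$ is cut into $m$ blocks, a spectral regularization method is run on each block, and the outputs are averaged. Under a source condition of order $r>0$ and eigenvalue decay of order $b>1$, we determine up to a constant factor the largest $m$ for which the minimax rate is guaranteed. For smooth filters, such as gradient descent and iterated Tikhonov regularization, and for $r\ge1$, this number is $n^{(br+b+1/2)/(2br+b+1)}$. It exceeds $\sqrt n$ however large $r$ is, and no spectral method with any regularization parameter admits more blocks. For arbitrary filters we obtain a second threshold, which is exact for spectral cut-off. The results cover all moments of the error and all norms between the $L^2$-norm and the RKHS-norm.
\end{abstract}

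\maketitle

\section{Introduction}

The simplest way to run a kernel method on a very large sample is to split the data among $m$ machines and to average the $m$ estimates. The saving in time and memory grows with $m$, so one wants to know how large $m$ can be before accuracy suffers. This has been investigated for kernel ridge regression (KRR) \cite{ZDW15,LGZ,SW}, smoothing splines \cite{SC,LSC}, gradient descent \cite{LZ,MMG} and general spectral methods \cite{BM16,GLZ,LC}.

We work in the setting of Blanchard and M\"ucke \cite{BM16}. One observes
\[ Y_i=\fo(X_i)+\eps_i\,,\qquad i=1,\dots,n\,, \]
where $\fo$ lies in a reproducing kernel Hilbert space $\h$ with covariance operator $T$. It is assumed that $\|T^{-r}\fo\|\le R$ and that the eigenvalues of $T$ are $O(j^{-b})$. Let $\bar f_D^{\lam}$ be the averaged estimator, $\sigma^2$ the noise variance and $s\in[0,\frac12]$. The main result of \cite{BM16} is that, in $p$-th mean,
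\begin{equation}\label{eq:intro}
\|T^s(\fo-\bar f_D^{\lam_n})\|\lesssim R\lam_n^{r+s}\,,\qquad \lam_n=\Big(\frac{\sigma^2}{R^2n}\Big)^{\frac{b}{2br+b+1}},
\end{equation}
provided that $m\le n^\alpha$ with $\alpha<2b\min\{r,1\}/(2br+b+1)$.\footnote{This is what Theorems 3.1 and 3.2 of \cite{BM16} give together. Corollary 3.3 there is stated with the numerator $\min\{2br,b+1\}$, which is no larger.} That paper leaves open whether such a restriction is necessary, and what the right restriction is for large $r$.

We answer both questions. Put
\begin{equation}\label{eq:omega}
\omega=\omega(r):=\begin{cases}0\,,& 0<r\le\frac12\,,\\ (r-\frac12)/b\,,&\frac12\le r\le1\,,\\ r-1+\frac1{2b}\,,& r\ge1\,.\end{cases}
\end{equation}
We show that \eqref{eq:intro} holds
\[ \text{for smooth filters if }\ m\lesssim n\lam_n^{1+\omega}\,,\qquad\text{for arbitrary filters if }\ m\lesssim n\lam_n^{1+2\omega}\,. \]
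For the linear kernel on the unit ball of $\ell^2$, the first condition is necessary for \emph{every} spectral method and every choice of the regularization parameter. The second is necessary for spectral cut-off.

The upper bounds use the fact that averaging damps the fluctuation of the local approximation error, so that only its mean has to be of the optimal order. For a smooth filter the leading part of this mean is a covariance of two small quantities. It is therefore of order $m/n$ rather than $\sqrt{m/n}$. The exponent $\omega$ measures how strongly a function of smoothness $r$ can concentrate on points of high leverage. The lower bounds come from an explicit design on which this concentration occurs.

To our knowledge, the best earlier conditions are those of Lin and Cevher \cite{LC} for $r\le\frac12$, of \cite{BM16,GLZ} for intermediate $r$, and of Meng, Mao and Guo \cite{MMG} for gradient descent with large $r$. For smooth filters we obtain a strictly larger exponent for every $r>\frac12$. For $r\le\frac12$ we reach the endpoint of the range in \cite{LC} and prove that it cannot be passed.

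Section \ref{se:setting} fixes the setting and Section \ref{se:main} states the results. Section \ref{se:discussion} compares them with earlier work. The proofs are in Section \ref{se:proofs}, and the inequalities quoted from the literature are collected in the Appendix.

\section{Notation, Statistical Model and Distributed Learning Algorithm}\label{se:setting}

\subsection{Kernel-induced operators}
Let $K$ be a bounded measurable positive semidefinite kernel on a standard Borel space $\X$, with separable RKHS $\h$. After dividing $K$ by a constant we may assume $K(x,x)\le1$. The symbols $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $\h$ or to operators on $\h$, and $\preceq$ is the order of self-adjoint operators. For a distribution $\nu$ on $\X$ and $\x=(x_1,\dots,x_N)\in\X^N$ let
\[ T=\int K_x\otimes K_x\,\nu(dx)\,,\qquad \Tx=\frac1N\sum_{i=1}^NK_{x_i}\otimes K_{x_i}\,. \]
Both operators are positive with trace at most $1$, and $\|T^{1/2}u\|=\|u\|_{L^2(\nu)}$. We write $\mu_1\ge\mu_2\ge\dots\ge0$ for the eigenvalues of $T$.

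\subsection{Noise assumption and prior classes}
Fix $r>0$, $b>1$, $\beta>0$, $s\in[0,\frac12]$ and $1\le p<\infty$. For $\sigma,M,R>0$, the model $\M_{\sigma,M,R}$ consists of the laws $\rho$ of $(X,Y)$, with $X$-marginal $\nu$, such that:
\begin{enumerate}
\item[(i)] $\mu_j\le\beta j^{-b}$ for all $j\ge1$;
\item[(ii)] $\E[Y|X]=\fo(X)$, where $\fo=T^rh_0$ and $\|h_0\|\le R$;
\item[(iii)] the noise $\eps=Y-\fo(X)$ satisfies $\E[\eps^2|X]\le\sigma^2$ and, if $p>2$, also $\E[|\eps|^p|X]\le M^p$.
\end{enumerate}
The usual Bernstein moment condition implies (iii) with a suitable $M$. The value of $M$ does not affect our rates.

\subsection{Regularization}
The parameter $\lam$ ranges over $(0,1]$ or, for iterative methods, over $\{1/k\}_{k\ge1}$ or $\{1/k^2\}_{k\ge1}$.

\begin{defi}[Regularization function]\label{def:reg}
A family of Borel functions $g_\lam:[0,1]\to\R$, with residuals $r_\lam(t)=1-tg_\lam(t)$, is a \emph{regularization function}, or \emph{filter}, of qualification $q>0$ if there are constants $E,\gamma_0,\gamma_q\ge1$ such that for all $t$ and $\lam$
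\[ |g_\lam(t)|\le E/\lam\,,\qquad|r_\lam(t)|\le\gamma_0\,,\qquad|r_\lam(t)|\,t^q\le\gamma_q\lam^q\,. \]
\end{defi}

This is the class considered in \cite{BM16}; see also \cite{EHN}. The definition implies
\begin{equation}\label{eq:filter}
|g_\lam(t)|\le \frac{C}{t+\lam}\,,\qquad|r_\lam(t)|(t+\lam)^a\le C\lam^a\quad(0\le a\le q)\,.
\end{equation}

\begin{defi}[Smooth filter]\label{def:smooth}
Let $q\ge1$ be an integer. A filter is \emph{smooth of order $q$} if
\[ r_\lam(t)=\tau^q\psi_\lam(\tau)\,,\qquad\tau=\frac{\lam}{t+\lam}\,, \]
where the norms of the $\psi_\lam$ in $C^2([\frac\lam{1+\lam},1])$ are bounded uniformly in $\lam$.
\end{defi}

Such a filter has qualification $q$. Since $dt/d\tau=-\lam/\tau^2$, a sufficient condition for smoothness of order $q$ is
\begin{equation}\label{eq:suff}
|r_\lam^{(j)}(t)|\le C\lam^{-j}\tau^{q+4}\,,\qquad j=0,1,2\,.
\end{equation}

\begin{example}[Tikhonov regularization]
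The $q$-fold iterated method has $r_\lam=\tau^q$ and is smooth of order $q$. KRR is the case $q=1$.
\end{example}

\begin{example}[Gradient descent]
For $r_\lam(t)=(1-t)^{k}$ with $k=1/\lam$, and for the gradient flow $r_\lam(t)=e^{-t/\lam}$, we have $|r_\lam^{(j)}(t)|\le e^2\lam^{-j}e^{-t/\lam}$ for $j\le2$. By \eqref{eq:suff}, both are smooth of every order.
\end{example}

\begin{example}[$\nu$-method]
Here $r_\lam$ is a polynomial of degree $O(\lam^{-1/2})$. If its qualification is at least $q+4$, then Markov's inequality for polynomials, applied on $[\min\{t,\frac12\},1]$, gives \eqref{eq:suff}.
\end{example}

\begin{example}[Spectral cut-off]
The filter with $r_\lam=\mathbf 1_{[0,\lam)}$ has every qualification, but it is not smooth.
\end{example}

\subsection{Distributed Learning Algorithm}
Let $m$ divide $n$ and put $N=n/m$. An i.i.d.\ sample $D$ of size $n$ is cut into blocks $D_j=\{(x_{ji},y_{ji})\}_{i\le N}$ with inputs $\x_j$. The local estimators and their average are
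\[ f^\lam_{D_j}=g_\lam(T_{\x_j})\,\frac1N\sum_{i=1}^Ny_{ji}K_{x_{ji}}\,,\qquad\bar f_D^\lam=\frac1m\sum_{j=1}^mf^\lam_{D_j}\,. \]
For a random vector $Z$ we write $\|Z\|_{L^p}=\E[\|Z\|^p]^{1/p}$. The worst-case risk is
\[ \RR_n(m,\lam)=\sup_{\rho\in\M_{\sigma,M,R}}\big\|T^s(\fo-\bar f_D^\lam)\big\|_{L^p}\,. \]

\section{Main Results}\label{se:main}

Theorems \ref{th:approx} and \ref{th:sample} bound the two parts of the error, and Corollary \ref{cor:upper} combines them. Theorem \ref{th:lower} is the converse.

With $\tilde f_D^\lam=\frac1m\sum_jg_\lam(T_{\x_j})T_{\x_j}\fo$ and $\eps_{ji}=y_{ji}-\fo(x_{ji})$, the approximation error and the sample error are
\begin{align}
T^s(\fo-\tilde f_D^\lam)&=\frac1m\sum_{j}T^sr_\lam(T_{\x_j})\fo\,,\label{eq:approx}\\
T^s(\bar f_D^\lam-\tilde f_D^\lam)&=\frac1n\sum_{j,i}\eps_{ji}\,T^sg_\lam(T_{\x_j})K_{x_{ji}}\,.\label{eq:sample}
\end{align}
Define
\[ \lam_n=\min\Big\{\Big(\frac{\sigma^2}{R^2n}\Big)^{\frac b{2br+b+1}},1\Big\}\,,\qquad a_n=R\lam_n^{r+s}\,,\qquad m_{n,\theta}=n\lam_n^{1+\theta\omega}\quad(\theta=1,2)\,, \]
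with $\omega$ as in \eqref{eq:omega}. For large $n$ we also have $a_n=\sigma n^{-1/2}\lam_n^{s-\frac12-\frac1{2b}}$.

We say that a filter is of \emph{type $2$} if it has qualification $q\ge r+s$, and of \emph{type $1$} if it is smooth of some order $q\ge r+s$. In the next three statements $L\ge1$ is fixed, $m$ and $\lam$ may depend on $(n,\sigma,R)$, and
\begin{equation}\label{eq:lam}
L^{-1}\lam_n\le\lam\le L\lam_n\,.
\end{equation}

\begin{theo}[Approximation Error]\label{th:approx}
If the filter is of type $\theta\in\{1,2\}$ and $m\le L\,m_{n,\theta}$, then
\[ \sup_{\sigma,M,R>0}\ \limsup_{n\to\infty}\ \sup_{\rho\in\M_{\sigma,M,R}}\frac{\|T^s(\fo-\tilde f_D^\lam)\|_{L^p}}{a_n}<\infty\,. \]
\end{theo}

\begin{theo}[Sample Error]\label{th:sample}
For any filter, if $m\le L\,n\lam_n$, then
\[ \sup_{\sigma,M,R>0}\ \limsup_{n\to\infty}\ \sup_{\rho\in\M_{\sigma,M,R}}\frac{\|T^s(\bar f_D^\lam-\tilde f_D^\lam)\|_{L^p}}{a_n}<\infty\,. \]
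\end{theo}

Since $m_{n,\theta}\le n\lam_n$, adding the two bounds gives the rate of the distributed algorithm.

\begin{cor}\label{cor:upper}
If the filter is of type $\theta\in\{1,2\}$ and $m\le L\,m_{n,\theta}$, then
\[ \sup_{\sigma,M,R>0}\ \limsup_{n\to\infty}\ \frac{\RR_n(m,\lam)}{a_n}<\infty\,. \]
\end{cor}

These results hold for every bounded kernel. A converse needs a sufficiently rich kernel. We take the linear kernel on the unit ball of $\ell^2$. This is the hardest case, because the feature map $x\mapsto K_x$ turns every problem of Section \ref{se:setting} into a problem for this kernel.

\begin{theo}[Necessity]\label{th:lower}
Let $\X$ be the closed unit ball of $\ell^2$ and $K(x,x')=\la x,x'\ra$. Fix $\sigma,M,R>0$ and any filter. Let $(m_n)$ and $(\lam_n')$ be sequences such that $\RR_n(m_n,\lam_n')=O(a_n)$ along some infinite set of integers $n$. Then, along this set,
\[ \lam_n'\asymp\lam_n\qquad\text{and}\qquad m_n=O(m_{n,1})\,. \]
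If the filter is spectral cut-off, then moreover $m_n=O(m_{n,2})$.
\end{theo}

Expressing $m_{n,\theta}$ as a power of $n$, we obtain the critical exponents.

\begin{cor}\label{cor:exact}
For the kernel of Theorem \ref{th:lower}, consider a filter of type $1$ (and put $\theta=1$) or spectral cut-off (and put $\theta=2$). The rate $a_n$ is achieved by some sequence of regularization parameters if and only if $m_n=O(n^{\alpha_\theta})$, where $(2br+b+1)\,\alpha_\theta$ is given by
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&0<r\le\frac12&\frac12\le r\le1&r\ge1\\\hline
\theta=1&2br+1&2br+\frac32-r&br+b+\frac12\\
\theta=2&2br+1&2br+2-2r&2b
\end{array}
\]
\end{cor}

\section{Discussion}\label{se:discussion}

\noindent{\bf Minimax Optimality:}
The sequence $a_n$ is the minimax rate, including its dependence on $\sigma$ and $R$, when the model contains a marginal with $\mu_j\asymp j^{-b}$ \cite{BM18}. Corollary \ref{cor:upper} thus says that splitting the data costs only a constant factor, up to and including the critical number of machines.

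\medskip
\noindent{\bf Comparison with other results:}
We describe each condition $m\lesssim n^\alpha$ by its numerator $(2br+b+1)\alpha$. Several of the papers below call $r+\frac12$ the smoothness, and we have translated their statements.

For general filters, Blanchard and M\"ucke \cite{BM16} and Guo, Lin and Zhou \cite{GLZ} have the numerator $2b\min\{r,1\}$. For $r\le\frac12$ and the mean squared $L^2$-error, Lin and Cevher \cite{LC} allow every numerator below $2br+1$. Sun and Wu \cite{SW} treat KRR and its bias-corrected version without a capacity assumption. For gradient descent, Lin and Zhou \cite{LZ} obtain $br$ up to logarithms. Meng, Mao and Guo \cite[Theorem 2]{MMG} study gradient descent with a family of robust losses. For the mean squared $L^2$-error they obtain, up to logarithms, $2br+\frac12$ for $r\le\frac12$, then $2br$ for $\frac12<r\le1$, and $\max\{2b,br+\frac12\}$ for $r>1$.

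Compared with the best of these, the numerator for smooth filters increases by $\frac32-r$ for $\frac12<r\le1$, and by $\min\{b,\,br-b+\frac12\}$ for $r\ge1$. For arbitrary filters it increases by $2-2r$ for $\frac12<r<1$. The following table gives the exponents for $b=2$, the value in the experiments of \cite{BM16}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccccc}
r&1/2&3/4&1&2&5\\\hline
\text{\cite{BM16}}&2/5&1/2&4/7&4/11&4/23\\
\text{best of the above, gradient descent}&3/5&1/2&4/7&9/22&21/46\\
\alpha_2\text{ (all filters)}&3/5&7/12&4/7&4/11&4/23\\
\alpha_1\text{ (smooth filters)}&3/5&5/8&9/14&13/22&25/46
\end{array}
\]

Lower bounds on $m$ of a different kind are due to Shang and Cheng \cite{SC}, for smoothing splines with equispaced design, and to Liu, Shang and Cheng \cite{LSC}, for particular kernels. Bounded eigenfunctions \cite{ZDW15}, unlabeled data \cite{LZ} and further rounds of communication \cite{LWZ,MMG} change the problem, and Theorem \ref{th:lower} does not apply to those settings.

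Several of our tools are borrowed. The error decomposition, the telescoping of operator powers and the use of Rosenthal's inequality follow \cite{BM16}. That only the mean of a local estimator survives averaging, and that this mean is of second order in smooth parametric problems, is the basis of \cite{ZDW13,ZDW15}. Lemma \ref{lem:res} uses the second order decomposition of \cite{LGZ}; bounds of this kind for the expected resolvent appear in \cite{MR}. Lemma \ref{lem:W} is a variant of an estimate in \cite{LC}. The Fourier argument in Proposition \ref{prop:approx} is standard for operator Lipschitz functions \cite{AP}. Regularity of the filter has been exploited on a single machine in \cite{LGSL,KFBLW}, and the bias of smooth functions of sample covariances is studied in \cite{Kol}.

\medskip
\noindent{\bf Number of Subsamples:}
For $r\ge1$ the two thresholds are of the orders $\sqrt{n/\lam_n}$ and $\lam_n^{-2}$. As $r\to\infty$, the exponent $\alpha_1$ decreases to the parametric value $\frac12$, while $\alpha_2$ tends to $0$. So the numerator $2b$ of \cite{BM16,GLZ} cannot be improved over their whole class of filters, although it is far from the truth for gradient descent.

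Theorem \ref{th:lower} concerns the worst case over the model, and the unfavourable marginal depends on $n$. A particular kernel or distribution may tolerate more machines. For a non-smooth filter of type $2$ other than spectral cut-off, we only show that the threshold lies between $m_{n,2}$ and $m_{n,1}$.

\medskip
\noindent{\bf Adaptivity:}
The parameter $\lam_n$ depends on $r$ and $b$, and we do not address its choice from data. The choice of $m$ is easier. Since $\alpha_1>\frac12$ for $r\ge\frac12$, gradient descent can use $m\asymp\sqrt n$ for all $r\ge\frac12$ and all $b>1$.

\section{Proofs}\label{se:proofs}

We use the following conventions.
\begin{itemize}
\item The constants in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on $r,b,\beta,s,L$, the order of the moment and the constants of the filter. Except in the proof of Theorem \ref{th:lower}, they do not depend on $\sigma,M,R$. They never depend on $n,m,\lam,\rho$.
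\item The meaning of ``$n$ large'' may depend on $\sigma,M,R$, but not on $m,\lam,\rho$.
\item In the upper bounds we assume $p\ge2$. The case $p<2$ follows from $p=2$.
\end{itemize}

\subsection{Preliminaries}
Let $\x$ be an i.i.d.\ sample of size $N$ from $\nu$, and put
\[ A=\Tx+\lam\,,\qquad B=T+\lam\,,\qquad\Delta=\Tx-T\,,\qquad\Lambda=1+\frac{\log(3/\lam)}{N\lam}\,. \]
The leverage $\ell(x)=\|B^{-1/2}K_x\|^2$ satisfies
\begin{equation}\label{eq:lev}
\ell\le\lam^{-1}\,,\qquad\E\,\ell(X)=\NN(\lam):=\sum_j\frac{\mu_j}{\mu_j+\lam}\lesssim\lam^{-1/b}\,.
\end{equation}

\begin{lem}\label{lem:res}
For every nonrandom $u\in\h$ and every $a\in[-\frac12,\frac12]$,
\begin{gather}
\E\|\Delta u\|^2\le N^{-1}\|T^{1/2}u\|^2\,,\label{eq:var}\\
B^{-1}\preceq\E A^{-1}\preceq\big(1+\tfrac1{N\lam}\big)B^{-1}\,,\label{eq:res}\\
\E\|A^{-a}u\|^2\le\big(1+\tfrac1{N\lam}\big)\|B^{-a}u\|^2\,.\label{eq:pow}
\end{gather}
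\end{lem}

\begin{proof}
The vector $\Delta u$ is the centered average of the $u(x_i)K_{x_i}$, which gives \eqref{eq:var}. Take expectations in
\[ A^{-1}=B^{-1}-B^{-1}\Delta B^{-1}+B^{-1}\Delta A^{-1}\Delta B^{-1}\,. \]
The middle term is centered. The last is positive, and by $A^{-1}\preceq\lam^{-1}$ and \eqref{eq:var} its mean is at most $(N\lam)^{-1}B^{-1}TB^{-1}\preceq(N\lam)^{-1}B^{-1}$. This proves \eqref{eq:res}. For \eqref{eq:pow}, apply Proposition \ref{prop:LH} with exponent $2|a|$ to $A^{-1}$ if $a\ge0$, and to $A$ if $a<0$.
\end{proof}

Let $W\ge1$ be the smallest number with $B\preceq WA$ and $A\preceq WB$. By Proposition \ref{prop:LH},
\begin{equation}\label{eq:W}
\|A^{-a}B^a\|\le W^{|a|}\quad(|a|\le\tfrac12)\,,\qquad\|T^sA^{-s}\|\le W^s\,.
\end{equation}

\begin{lem}\label{lem:W}
For every $p'<\infty$ we have $\|W\|_{L^{p'}}\lesssim\Lambda$.
\end{lem}

\begin{proof}
Let $t\ge\max\{\lam,16/N\}$ and
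\[ Z_i=N^{-1}(T+t)^{-1/2}(K_{x_i}\otimes K_{x_i}-T)(T+t)^{-1/2}\,. \]
Then $\|Z_i\|\le(Nt)^{-1}$ and $\sum_i\E Z_i^2\preceq(Nt)^{-1}T(T+t)^{-1}$. The last operator has norm at most $(Nt)^{-1}$ and trace at most $(Nt^2)^{-1}$. Proposition \ref{prop:bern} gives
\[ \PP\Big(\Big\|\sum_iZ_i\Big\|>\tfrac12\Big)\le16\,\lam^{-1}e^{-Nt/10}\,. \]
Outside this event $\pm\Delta\preceq\frac12(T+t)$. Hence $T\preceq2\Tx+t$ and $\Tx\preceq\frac32T+\frac t2$, so that $W\le2+t/\lam$. The choice $t=\lam+16(\log(3/\lam)+y)/N$ yields $\PP(W>3+16\Lambda(1+y))\le6e^{-y}$ for all $y\ge0$, and the claim follows by integration.
\end{proof}

The exponent $\omega$ enters through the next lemma.

\begin{lem}\label{lem:lev}
Let $\frac12<a\le r$, $\|h\|\le R$ and $u=B^{a-1}h$. For every $2\le p'<\infty$,
\[ \|B^{-1/2}\Delta u\|_{L^{p'}}\lesssim R\,\lam^{a-\frac12-\omega}\sqrt{\frac{\Lambda}{N\lam}}\,. \]
\end{lem}

\begin{proof}
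We first show that
\begin{equation}\label{eq:levu}
\E[\ell(X)u(X)^2]\lesssim R^2\lam^{2a-2-2\omega(a)}\,.
\end{equation}
If $a\ge1$, then $\|u\|_\infty\le\|u\|\lesssim R$. By \eqref{eq:lev} the left side is $\lesssim R^2\lam^{-1/b}$, which is \eqref{eq:levu}.

If $a<1$, let $t_*=\lam^{1-1/b}$ and write $u=u'+u''$, where $u'$ is the spectral projection of $u$ on $\{B\le t_*\}$. Then $\|T^{1/2}u'\|\le Rt_*^{a-1/2}$ and $\|u''\|_\infty\le Rt_*^{a-1}$. Using the first bound of \eqref{eq:lev} for $u'$ and the second for $u''$, we get
\[ \E[\ell u^2]\lesssim R^2\big(\lam^{-1}t_*^{2a-1}+\lam^{-1/b}t_*^{2a-2}\big)=2R^2\lam^{2a-2-(2a-1)/b}\,, \]
which is again \eqref{eq:levu}.

Now $B^{-1/2}\Delta u$ is the centered average of $N$ copies of $\xi=u(X)B^{-1/2}K_X$. Since $\omega(a)\le\omega$, \eqref{eq:levu} gives $\|\xi\|_{L^2}\lesssim R\lam^{a-1-\omega}$. Since $\max\{a-1,0\}\le\omega$, we also have
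\[ \|\xi\|\le\lam^{-1/2}\|u\|\lesssim R\lam^{-\frac12+\min\{a-1,0\}}\le R\lam^{a-\frac32-\omega}\,. \]
The lemma follows from \eqref{eq:ros2} and $(N\lam)^{-1}\le\Lambda$.
\end{proof}

Logarithmic factors will be absorbed by the following observation.

\begin{lem}\label{lem:log}
Assume \eqref{eq:lam} and $m\le Ln\lam_n$. Then $N\lam\ge L^{-2}$ and $\Lambda\lesssim\log(3/\lam)$. For $n$ large, $m^{-1/2}\Lambda^3\le8$.
\end{lem}

\begin{proof}
The first two claims are immediate. The quantity $n\lam$ grows like a positive power of $n$. If $m\le\sqrt{n\lam}$, then $N\lam\ge\sqrt{n\lam}$, so $\Lambda\le2$ for $n$ large. Otherwise $m^{-1/2}\Lambda^3\lesssim(n\lam)^{-1/4}\log^3(3/\lam)\to0$.
\end{proof}

\subsection{Approximation Error Bound}
Let $\zeta=T^sr_\lam(\Tx)\fo$ be the approximation error of one block.

\begin{prop}\label{prop:approx}
For a filter of type $\theta\in\{1,2\}$, and for all $N$ and $\lam$,
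\begin{align}
\|\zeta\|_{L^p}&\lesssim R\lam^{r+s}\Lambda^{3/2}\Big(1+\frac{\lam^{-\omega}}{\sqrt{N\lam}}\Big)\,,\label{eq:zetap}\\
\|\E\zeta\|&\lesssim R\lam^{r+s}\Big(1+\frac1{N\lam}+\mathbf 1_{\{r>1/2\}}\,\frac{\Lambda^{3/2}\lam^{-\omega}}{(N\lam)^{1/\theta}}\Big)\,.\label{eq:zetamean}
\end{align}
\end{prop}

\begin{proof}
Write $\fo=B^rh$ with $h=(TB^{-1})^rh_0$, so that $\|h\|\le R$. Let $k\ge0$ be the integer with $r-k\in(-\frac12,\frac12]$. From $B^k=A^k-\sum_{l<k}A^l\Delta B^{k-1-l}$ we obtain $\zeta=\zeta_*-\sum_{l=0}^{k-1}\zeta_l$, where
\[ \zeta_*=T^sr_\lam(\Tx)A^kB^{r-k}h\,,\qquad\zeta_l=T^sr_\lam(\Tx)A^l\Delta u_l\,,\qquad u_l=B^{r-l-1}h\,. \]
The sum is empty if $r\le\frac12$. For $l<k$ we have $r-l>\frac12$, so Lemma \ref{lem:lev} applies to $u_l$ with $a=r-l$.

\emph{Step 1: the term $\zeta_*$.} Factorize
\[ \zeta_*=T^sA^{-s}\cdot r_\lam(\Tx)A^{r+s}\cdot A^{-(r-k)}B^{r-k}h\,. \]
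By \eqref{eq:filter} the middle factor has norm $\lesssim\lam^{r+s}$. Then \eqref{eq:W} and Lemma \ref{lem:W} give $\|\zeta_*\|_{L^p}\lesssim R\lam^{r+s}\Lambda$. For a nonrandom unit vector $w$, the Cauchy--Schwarz inequality and \eqref{eq:pow} give
\[ |\la w,\E\zeta_*\ra|\lesssim\lam^{r+s}\|A^{-s}T^sw\|_{L^2}\|A^{-(r-k)}B^{r-k}h\|_{L^2}\le R\lam^{r+s}\big(1+\tfrac1{N\lam}\big)\,. \]

\emph{Step 2: the terms $\zeta_l$ for any filter.} Factorize
\[ \zeta_l=T^sA^{-s}\cdot r_\lam(\Tx)A^{s+l+1/2}\cdot A^{-1/2}B^{1/2}\cdot B^{-1/2}\Delta u_l\,. \]
Since $s+l+\frac12<r+s\le q$, we get $\|\zeta_l\|\lesssim W\lam^{s+l+1/2}\|B^{-1/2}\Delta u_l\|$. H\"older's inequality and Lemmas \ref{lem:W} and \ref{lem:lev} yield
\[ \|\zeta_l\|_{L^p}\lesssim R\lam^{r+s-\omega}\Lambda^{3/2}(N\lam)^{-1/2}\,. \]
Together with Step 1 this proves \eqref{eq:zetap}, and \eqref{eq:zetamean} for $\theta=2$.

\emph{Step 3: the mean of $\zeta_l$ for a smooth filter.} Put $Q_\x=\lam A^{-1}$, $Q=\lam B^{-1}$ and $\phi(\tau)=\tau^{q-l}\psi_\lam(\tau)$. Then $r_\lam(\Tx)A^l=\lam^l\phi(Q_\x)$. As $\E\Delta=0$, we may subtract the nonrandom operator $\phi(Q)$. For a nonrandom unit vector $w$ this gives
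\begin{equation}\label{eq:cov}
\la w,\E\zeta_l\ra=\lam^l\,\E\big\la A^{1/2}\big(\phi(Q_\x)-\phi(Q)\big)T^sw\,,\ A^{-1/2}\Delta u_l\big\ra\,.
\end{equation}

Since $q-l$ is a positive integer, $\phi$ is bounded in $C^2$ on $[\frac\lam{1+\lam},1]$. This interval has length at least $\frac12$ and contains the spectra of $Q$ and $Q_\x$. Extend $\phi$ to a function supported in $[-1,2]$ with $C^2$-norm $\lesssim1$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[ \phi(\tau)=\int_\R e^{i\xi\tau}\hat\phi(\xi)\,d\xi\qquad\text{with}\qquad\int_\R|\xi\hat\phi(\xi)|\,d\xi\lesssim1\,. \]
On the complexification of $\h$, where \eqref{eq:var} remains valid, Duhamel's formula reads
\[ e^{i\xi Q_\x}-e^{i\xi Q}=i\xi\int_0^1e^{i\xi yQ_\x}(Q_\x-Q)e^{i\xi(1-y)Q}\,dy\,,\qquad Q_\x-Q=-\lam A^{-1}\Delta B^{-1}\,. \]
The unitary operator $e^{i\xi yQ_\x}$ commutes with $A^{1/2}$, and $\|\lam A^{-1/2}\|\le\lam^{1/2}$. Therefore
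\[ \big\|A^{1/2}\big(\phi(Q_\x)-\phi(Q)\big)T^sw\big\|\le\lam^{1/2}\int_\R\int_0^1|\xi\hat\phi(\xi)|\,\|\Delta z_{\xi,y}\|\,dy\,d\xi\,, \]
where $z_{\xi,y}=B^{-1}e^{i\xi(1-y)Q}T^sw$. This vector is nonrandom, and $\|T^{1/2}z_{\xi,y}\|\le\|T^{s+1/2}B^{-1}\|\le\lam^{s-1/2}$. By \eqref{eq:var} and Minkowski's inequality, the first vector in \eqref{eq:cov} has $L^2$-norm $\lesssim\lam^{s+1/2}(N\lam)^{-1/2}$. By Lemmas \ref{lem:W} and \ref{lem:lev}, the second has $L^2$-norm $\lesssim R\lam^{r-l-\frac12-\omega}\Lambda(N\lam)^{-1/2}$. Hence
\[ \|\E\zeta_l\|\lesssim R\lam^{r+s-\omega}\Lambda\,(N\lam)^{-1}\,, \]
which proves \eqref{eq:zetamean} for $\theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:approx}]
By \eqref{eq:approx} and \eqref{eq:ros1},
\[ \|T^s(\fo-\tilde f_D^\lam)\|_{L^p}\lesssim\|\E\zeta\|+m^{-1/2}\|\zeta\|_{L^p}\,. \]
The assumption on $m$ gives $N\lam\gtrsim\lam^{-\theta\omega}\ge1$. If $r>\frac12$, then $\omega>0$, and so $\Lambda\le2$ for $n$ large. In all cases \eqref{eq:zetamean} therefore gives $\|\E\zeta\|\lesssim a_n$. By \eqref{eq:zetap},
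\[ m^{-1/2}\|\zeta\|_{L^p}\lesssim a_n\Big(m^{-1/2}\Lambda^{3/2}+\frac{\Lambda^{3/2}\lam^{-\omega}}{\sqrt{n\lam}}\Big)\,. \]
The first term in the bracket is bounded by Lemma \ref{lem:log}. The second tends to $0$, because $n\lam\asymp(\sigma/R)^2\lam^{-2r-1/b}$, $\omega<r$ and $\Lambda\lesssim\log(3/\lam)$.
\end{proof}

\subsection{Sample Error Bound}
Put $z_{ji}=T^sg_\lam(T_{\x_j})K_{x_{ji}}$ and
\begin{equation}\label{eq:V}
V_j=\frac1N\sum_i\|z_{ji}\|^2=\tr\big(T^{2s}g_\lam(T_{\x_j})^2T_{\x_j}\big)\,,\qquad\bar V=\frac1m\sum_jV_j\,.
\end{equation}
Let $S=\lam^{s-\frac12-\frac1{2b}}$.

\begin{prop}\label{prop:sample}
For any filter, $\E V_1\lesssim(1+\frac1{N\lam})S^2$ and $\|V_1\|_{L^p}\lesssim\Lambda^3S^2$.
\end{prop}

\begin{proof}
Write $\x=\x_1$. By $T^{2s}\preceq\lam^{2s-1}B$ and \eqref{eq:filter}, we have $V_1\lesssim\lam^{2s-1}\tr(BA^{-2}\Tx)$. On the one hand,
\[ \tr(BA^{-2}\Tx)\le\tr(TA^{-1})+\tr(\Tx A^{-1})\,. \]
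By \eqref{eq:res}, the first trace has mean at most $(1+\frac1{N\lam})\NN(\lam)$. The second has mean at most $\NN(\lam)$, since $\E[\Tx A^{-1}]=1-\lam\E A^{-1}\preceq TB^{-1}$. This proves the first claim. On the other hand,
\[ \tr(BA^{-2}\Tx)\le W\tr(A^{-1}\Tx)\le W^2\,\frac1N\sum_i\ell(x_i)\,. \]
By \eqref{eq:lev} and \eqref{eq:ros2}, the average on the right has $L^{2p}$-norm $\lesssim\NN(\lam)+(N\lam)^{-1}\lesssim\Lambda\lam^{-1/b}$. H\"older's inequality and Lemma \ref{lem:W} give the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sample}]
Apply Proposition \ref{prop:ros} to \eqref{eq:sample}, conditionally on the inputs, and then integrate. This gives
\[ \|T^s(\bar f_D^\lam-\tilde f_D^\lam)\|_{L^p}\lesssim\frac\sigma{\sqrt n}\|\bar V\|_{L^p}^{1/2}+\mathbf 1_{\{p>2\}}\,Mn^{\frac1p-1}\Big(\E\frac1N\sum_i\|z_{1i}\|^p\Big)^{1/p}\,. \]
By \eqref{eq:ros1}, Proposition \ref{prop:sample} and Lemma \ref{lem:log}, for $n$ large,
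\[ \|\bar V\|_{L^p}\lesssim\E V_1+m^{-1/2}\|V_1\|_{L^p}\lesssim S^2\,. \]
So the first term is $\lesssim\sigma Sn^{-1/2}\asymp a_n$.

Let $p>2$. By \eqref{eq:filter} and \eqref{eq:W}, $\|z_{1i}\|\lesssim W\lam^{s-1}=WS\lam^{-(1-1/b)/2}$. Hence
\[ \E\frac1N\sum_i\|z_{1i}\|^p\lesssim\big(S\lam^{-(1-1/b)/2}\big)^{p-2}\,\E[W^{p-2}V_1]\lesssim\Lambda^{p+1}S^p\lam^{-(1-1/b)(p-2)/2}\,. \]
The second term is therefore $\lesssim MSn^{-1/2}\Lambda^2(n\lam^{1-1/b})^{\frac1p-\frac12}$. This is $o(a_n)$, since $\Lambda\lesssim\log(3/\lam)$ and $n\lam^{1-1/b}$ grows like a positive power of $n$.
\end{proof}

\subsection{Lower Bounds}
From now on $\X$ is the unit ball of $\ell^2$ and $K$ is the linear kernel, so that $\h=\ell^2$ and $K_x=x$. Put $\beta_0=\min\{\beta,1\}$. By Jensen's inequality, for every $\rho$ in the model and every $p\ge1$,
\begin{equation}\label{eq:jensen}
\RR_n(m,\lam)\ge\|T^s\,\E\,r_\lam(\Tx)\fo\|\,.
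\end{equation}
The first proposition serves to locate the regularization parameter.

\begin{prop}\label{prop:easy}
For any filter the following hold.
\begin{enumerate}
\item[(i)] $\RR_n(m,\lam)\gtrsim R\max\{\lam,N^{-1}\}^{r+s}$.
\item[(ii)] There is a constant $L_0$ such that, if $L_0\lam\le t\le\beta_0$ and $N\ge8(\beta_0/t)^{1/b}$, then
\[ \RR_n(m,\lam)\gtrsim\min\{\sigma,M\}\,n^{-1/2}\,t^{s-\frac12-\frac1{2b}}\,. \]
\end{enumerate}
\end{prop}

\begin{proof}
(i) We use two designs with $T=t\,e_1\otimes e_1$ and $\fo=Rt^re_1$. By \eqref{eq:jensen} it suffices to check that $\E\la e_1,r_\lam(\Tx)e_1\ra\ge\frac12$. In the first design, $t=\lam\min\{\beta_0,\frac1{2E}\}$ and $X=\sqrt t\,e_1$, and indeed $r_\lam(t)\ge1-Et/\lam\ge\frac12$. In the second, $t=N^{-1}\min\{\beta_0,\frac1{2+2\gamma_0}\}$, and $X$ equals $e_1$ with probability $t$ and $0$ otherwise. Then $\PP(\Tx\neq0)\le Nt$ and $r_\lam(0)=1$, so the mean is at least $1-Nt(1+\gamma_0)\ge\frac12$.

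(ii) Choose $L_0$ so that $|r_\lam|\le\frac12$ on $[L_0\lam/2,1]$. Let $J=\lfloor(\beta_0/t)^{1/b}\rfloor$ and let $X$ be uniform on $\{\sqrt{Jt}\,e_i:i\le J\}$. Take $\fo=0$, and let the noise be $\min\{\sigma,M\}$ times an independent random sign. This law belongs to the model.

Each $T_{\x_j}$ is diagonal. Its entries $\hat t_{ji}$, $i\le J$, have mean $t$ and variance at most $t^2J/N\le t^2/8$. Let $F$ be the fraction of pairs $(j,i)$ with $|\hat t_{ji}-t|\le t/2$. By Chebyshev's inequality, $\E F\ge\frac12$. For such pairs $g_\lam(\hat t_{ji})^2\hat t_{ji}\ge1/(6t)$, so $\bar V\ge Jt^{2s-1}F/6$ in \eqref{eq:V}. Applying Proposition \ref{prop:KK} to \eqref{eq:sample} conditionally on the inputs, we get
\[ \RR_n(m,\lam)\gtrsim\min\{\sigma,M\}\,n^{-1/2}\,\E\sqrt{\bar V}\,. \]
The claim follows from $\sqrt F\ge F$ and $J\asymp t^{-1/b}$.
\end{proof}

The next proposition matches the last term in \eqref{eq:zetamean}.

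\begin{prop}\label{prop:hard}
Let $r>\frac12$ and $L\ge1$. For any filter there is $\lam_0>0$ such that, for $\lam\le\lam_0$ and $N\lam\ge1/L$,
\begin{equation}\label{eq:hard1}
\RR_n(m,\lam)\gtrsim R\lam^{r+s-\omega}(N\lam)^{-1}\,.
\end{equation}
For spectral cut-off, under the same conditions,
\begin{equation}\label{eq:hard2}
\RR_n(m,\lam)\gtrsim R\lam^{r+s-\omega}(N\lam)^{-1/2}\,.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the design.} Let $t_0\ge t_1$ be constant multiples of $\lam$ and let $c\in(0,\frac12]$ be a constant. They are chosen in Steps 3 and 4, and $\lam_0$ is chosen after them. Put
\[ J=\lfloor(\beta/t_1)^{1/b}\rfloor-2\,,\qquad\pi=\frac{2Jt_1}{c^2}\,,\qquad d=\sqrt{t_0/\pi}\,,\qquad a=\frac{\sqrt{\beta_0}}2\,. \]
Let $a'=0$ if $r\le1$ and $a'=a$ if $r>1$. Take orthonormal vectors $w,e_0,e_1,\dots,e_J$ and set $v_\pm=\pm ae_0+dw$. With $U$ uniform on $\{\pm ce_i:1\le i\le J\}$, let
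\[ X=\begin{cases}v_++U&\text{with probability }\pi/2\,,\\ v_-&\text{with probability }\pi/2\,,\\ a'e_0&\text{with probability }1-\pi\,.\end{cases} \]
The operator $T$ is diagonal:
\[ Te_0=\mu e_0\,,\quad\mu=\pi a^2+(1-\pi)a'^2\,,\qquad Tw=t_0w\,,\qquad Te_i=t_1e_i\quad(1\le i\le J)\,. \]
As $\lam\to0$,
\[ J\asymp\lam^{-1/b}\,,\qquad\pi\asymp J\lam\to0\,,\qquad d^2\asymp J^{-1}\,,\qquad\mu\asymp\begin{cases}J\lam\,,&r\le1\,,\\1\,,&r>1\,.\end{cases} \]
For small $\lam$ we thus have $\|X\|\le1$ and $\mu\ge2t_0$, as well as $\mu\le\beta$, $t_0\le\beta2^{-b}$ and $t_1\le\beta(J+2)^{-b}$. So the eigenvalue condition holds. In both cases \eqref{eq:omega} gives
\begin{equation}\label{eq:scale}
\mu^{r-1}\sqrt J\,\lam\asymp\lam^{r-\omega}\,.
\end{equation}
Taking $\fo=R\mu^re_0$ in \eqref{eq:jensen} and projecting on $w$, we find
\begin{equation}\label{eq:proj}
\RR_n(m,\lam)\ge R\mu^rt_0^s\,|\E\la w,r_\lam(\Tx)e_0\ra|\,.
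\end{equation}

\emph{Step 2: the empirical operator.} Let $\mathcal F$ be the span of $e_1,\dots,e_J$, and let $\bar U$ be the projection of $\frac1N\sum_ix_i$ on $\mathcal F$. Let $\frac\pi2+\delta_+$ and $\frac\pi2+\delta_-$ be the empirical frequencies of the first two cases in the definition of $X$. Then
\begin{equation}\label{eq:Dw}
\Delta w=d(\bar U+\eta)\,,\qquad\Delta e_0=a(\bar U+\eta')\,,
\end{equation}
where
\[ \eta=\delta_+v_++\delta_-v_-\,,\qquad\eta'=\delta_+v_+-\delta_-v_--\frac{a'^2}a(\delta_++\delta_-)e_0 \]
are orthogonal to $\mathcal F$. We have $\|B^{-1/2}v_\pm\|^2\le2/\pi$ and $\|B^{-1/2}ae_0\|^2\le1/\pi$. Since $N\pi\gtrsim1$, \eqref{eq:ros2} gives $\|\delta_\pm\|_{L^4}\lesssim\sqrt{\pi/N}$. With Lemma \ref{lem:W} we obtain
\begin{equation}\label{eq:eta}
\|A^{-1/2}\eta\|_{L^2}+\|A^{-1/2}\eta'\|_{L^2}\lesssim\sqrt{\Lambda/N}\,.
\end{equation}
Note that $\Lambda\lesssim\log(3/\lam)=o(J)$.

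The compression $G$ of $\Tx$ to $\mathcal F$ is diagonal. Its entries are $G_i=c^2N_i/N$, where $N_i$ counts the observations with $U=\pm ce_i$ and is binomial with parameters $N$ and $t_1/c^2$. Given the $N_i$, the signs are independent, so $\E[\la\bar U,e_i\ra^2|G]=G_i/N$. Hence, for every function $\Phi$,
\begin{equation}\label{eq:G}
\E\la\bar U,\Phi(G)\bar U\ra=\frac JN\,\E[G_1\Phi(G_1)]\,;\qquad\text{in particular}\quad\E\|\bar U\|^2=\frac{Jt_1}N\,.
\end{equation}
Finally, every bounded Borel function $\varphi(\Tx)$ commutes with $\Tx$. So $\la\Tx w,\varphi(\Tx)e_0\ra=\la\varphi(\Tx)w,\Tx e_0\ra$, that is,
\begin{equation}\label{eq:comm}
(\mu-t_0)\la w,\varphi(\Tx)e_0\ra=\la\Delta w,\varphi(\Tx)e_0\ra-\la\varphi(\Tx)w,\Delta e_0\ra\,.
\end{equation}

\emph{Step 3: proof of \eqref{eq:hard1}.} The filter may be irregular, so we average over rescalings of the design. For $y\in[\frac12,1]$ the law of $\sqrt y\,X$ is also admissible, and its operators are $yT$ and $y\Tx$. Averaging the corresponding inequalities \eqref{eq:proj} over $y$ gives
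\begin{equation}\label{eq:proj2}
\RR_n(m,\lam)\gtrsim R\mu^rt_0^s\,|\E\la w,\varphi(\Tx)e_0\ra|\,,\qquad\varphi(t):=2\int_{1/2}^1r_\lam(yt)\,dy\,.
\end{equation}
We have $|\varphi|\le\gamma_0$. For $t>0$, $\varphi(t)=\frac2t\int_{t/2}^tr_\lam$ is locally Lipschitz, with $|t\varphi'(t)|\le4\gamma_0$ almost everywhere. Put $\varphi[t,t']=(\varphi(t)-\varphi(t'))/(t-t')$, and $\varphi[t,t]=0$. Distinguishing whether or not $t$ and $t'$ are within a factor $2$ of each other, we get
\begin{equation}\label{eq:dd}
|\varphi[t,t']|\le8\gamma_0/\max\{t,t'\}\,.
\end{equation}
Insert
\[ \varphi(\Tx)e_0=\varphi(\mu)e_0+\varphi[\Tx,\mu]\Delta e_0\,,\qquad\varphi(\Tx)w=\varphi(t_0)w+\varphi[\Tx,t_0]\Delta w \]
into \eqref{eq:comm}. The terms linear in $\Delta$ have mean zero. With $\chi(t)=\varphi[t,\mu]-\varphi[t,t_0]$ and \eqref{eq:Dw}, we obtain
\begin{equation}\label{eq:second}
(\mu-t_0)\,\E\la w,\varphi(\Tx)e_0\ra=ad\;\E\la\chi(\Tx)(\bar U+\eta),\bar U+\eta'\ra\,.
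\end{equation}

Choose $t_0=L_1\lam$, where $L_1\ge1$ satisfies $\gamma_q(2/L_1)^q\le\frac14$. Then $|\varphi(t_0)|\le\frac14$. For $t\le\lam/(4E)$ we have $\varphi(t)\ge\frac34$, so $-\varphi[t,t_0]\ge1/(2t_0)$. Since $\mu/t_0\to\infty$, \eqref{eq:dd} shows that $\chi(t)\ge1/(4t_0)$ for these $t$, if $\lam$ is small. For all $t$, \eqref{eq:dd} gives $|\chi(t)|\le16\gamma_0/\max\{t,t_0\}$. With $C_1=4E(1+64\gamma_0)$ we conclude that, on $[0,1]$,
\begin{equation}\label{eq:chi}
\chi(t)\ge\frac1{4t_0}\Big(1-\frac{C_1t}\lam\Big)\,,\qquad|\chi(t)|\lesssim\frac1{t+\lam}\,.
\end{equation}
Now choose $t_1=\lam/(4C_1)$ and $c^2=1/(4C_1L)$. By \eqref{eq:G} and $N\lam\ge1/L$,
\[ \E\la\bar U,\Tx\bar U\ra=\frac JN\,\E G_1^2\le\frac{Jt_1}N\Big(t_1+\frac{c^2}N\Big)\le\frac\lam{2C_1}\,\E\|\bar U\|^2\,. \]
The first bound in \eqref{eq:chi} therefore gives
\[ \E\la\chi(\Tx)\bar U,\bar U\ra\ge\frac{Jt_1}{8t_0N}\gtrsim\frac JN\,. \]
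By the second bound in \eqref{eq:chi}, by \eqref{eq:eta}, and by $\|A^{-1/2}\bar U\|_{L^2}\le\sqrt{J/N}$, the three other terms of the expectation in \eqref{eq:second} are $\lesssim(\sqrt{J\Lambda}+\Lambda)/N=o(J/N)$. For small $\lam$ we thus have
\[ \mu\,\E\la w,\varphi(\Tx)e_0\ra\gtrsim\frac{dJ}N\asymp\frac{\sqrt J\,\lam}{N\lam}\,. \]
Now \eqref{eq:proj2} and \eqref{eq:scale} give \eqref{eq:hard1}.

\emph{Step 4: proof of \eqref{eq:hard2}.} Choose $t_0=t_1=\lam$ and $c=\frac12$. Let $P=\mathbf 1_{[0,\lam)}(\Tx)$ and $Z=\Tx-\lam$. Then
\[ Zw=\Delta w\,,\qquad|Z|=(1-2P)Z\,,\qquad P\preceq2\lam A^{-1}\,. \]
Since $\E\la w,Zw\ra=0$, we have $-\E\la Pw,\Delta w\ra=\frac12\E\la w,|Z|w\ra$. By \eqref{eq:Dw}, $\Delta e_0=\frac ad\Delta w+a(\eta'-\eta)$. So \eqref{eq:comm} becomes
\begin{equation}\label{eq:cut}
(\mu-\lam)\,\E\la w,Pe_0\ra=\frac a{2d}\,\E\la w,|Z|w\ra+\E\la\Delta w,Pe_0\ra-a\,\E\la w,P(\eta'-\eta)\ra\,.
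\end{equation}
By \eqref{eq:var} and \eqref{eq:eta}, the last two terms are $\lesssim\sqrt{\Lambda\lam/N}$ in absolute value.

To bound the first term from below, we test against $\bar U$. We have $\la Zw,\bar U\ra=d\|\bar U\|^2$, so \eqref{eq:G} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:CS}
(dJ\lam/N)^2\le\E\la w,|Z|w\ra\cdot\E\la\bar U,|Z|\bar U\ra\,.
\end{equation}
A direct computation gives $Z\bar U=(G-\lam)\bar U+\|\bar U\|^2v_+$. As $1-2P$ is unitary and $\bar U\perp v_+$,
\[ \la\bar U,|Z|\bar U\ra\le\|\bar U\|\,\|(G-\lam)\bar U\|+2\|\bar U\|^3\|Pv_+\|\,. \]
By \eqref{eq:ros2} and $N\lam\ge1/L$, we have $\|\bar U\|_{L^6}\lesssim\sqrt{J\lam/N}$, $\|G_1-\lam\|_{L^4}\lesssim\sqrt{\lam/N}$ and $\|G_1\|_{L^2}\lesssim\lam$. Then \eqref{eq:G} and \eqref{eq:res} give
\[ \E\|(G-\lam)\bar U\|^2=\frac JN\,\E[G_1(G_1-\lam)^2]\lesssim\frac{J\lam^2}{N^2}\,,\qquad\E\|Pv_+\|^2\lesssim\lam\|B^{-1/2}v_+\|^2\lesssim\frac1J\,. \]
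Hence $\E\la\bar U,|Z|\bar U\ra\lesssim J(\lam/N)^{3/2}$. By \eqref{eq:CS} and $d^2J\asymp1$, it follows that $\E\la w,|Z|w\ra\gtrsim\sqrt{\lam/N}$.

The first term in \eqref{eq:cut} is thus $\gtrsim\sqrt{J\lam/N}$, and it dominates the others for small $\lam$. Consequently
\[ \mu\,\E\la w,Pe_0\ra\gtrsim\frac{\sqrt J\,\lam}{\sqrt{N\lam}}\,, \]
and \eqref{eq:proj} and \eqref{eq:scale} give \eqref{eq:hard2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $n$ run through the given set, and write $\lam=\lam_n'$ and $N=n/m_n$. Constants may now depend on everything except $n$. Proposition \ref{prop:easy}(i) and $\RR_n=O(a_n)$ imply
\begin{equation}\label{eq:first}
\lam\lesssim\lam_n\,,\qquad N\lam_n\gtrsim1\,.
\end{equation}
Fix $\delta\in(0,1)$ and put $t=\delta\lam_n$. By \eqref{eq:first} and $b>1$, the conditions $t\le\beta_0$ and $N\ge8(\beta_0/t)^{1/b}$ hold for large $n$. If in addition $L_0\lam\le t$, then Proposition \ref{prop:easy}(ii) gives $\RR_n\gtrsim\delta^{-1/(2b)}a_n$, with a constant independent of $\delta$. For sufficiently small $\delta$ this contradicts $\RR_n=O(a_n)$. Hence $\lam>\delta\lam_n/L_0$ for large $n$, and so $\lam\asymp\lam_n$.

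If $r\le\frac12$, then \eqref{eq:first} already says that $m_n\lesssim n\lam_n=m_{n,1}=m_{n,2}$. If $r>\frac12$, then $\lam\to0$ and $N\lam\gtrsim1$, so Proposition \ref{prop:hard} applies. Inequality \eqref{eq:hard1} forces $N\lam_n\gtrsim\lam_n^{-\omega}$, which means $m_n\lesssim m_{n,1}$. For spectral cut-off, \eqref{eq:hard2} forces $N\lam_n\gtrsim\lam_n^{-2\omega}$, which means $m_n\lesssim m_{n,2}$.
\end{proof}

\appendix
\section{}

All Hilbert spaces below are separable.

\begin{prop}[Rosenthal's inequality, \cite{Pin}, Theorem 5.2]\label{prop:ros}
For independent centered Hilbert space valued random variables $\xi_i$ and $2\le p<\infty$,
\[ \Big\|\sum_i\xi_i\Big\|_{L^p}\le C_p\Big[\Big(\sum_i\E\|\xi_i\|^2\Big)^{1/2}+\Big(\sum_i\E\|\xi_i\|^p\Big)^{1/p}\Big]\,. \]
\end{prop}

For the average $\bar\xi$ of $k$ independent copies of $\xi$, this gives
\begin{align}
\|\bar\xi-\E\xi\|_{L^p}&\le C_p'\,k^{-1/2}\|\xi\|_{L^p}\,,\label{eq:ros1}\\
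\|\bar\xi-\E\xi\|_{L^p}&\le C_p'\big(k^{-1/2}\|\xi\|_{L^2}+k^{-1}\|\xi\|_{L^\infty}\big)\,.\label{eq:ros2}
\end{align}
For \eqref{eq:ros2}, use $\E\|\xi\|^p\le\|\xi\|_{L^\infty}^{p-2}\E\|\xi\|^2$ and Young's inequality.

\begin{prop}[Bernstein's inequality, \cite{Tr}, Theorem 7.7.1; see also \cite{Min}]\label{prop:bern}
Let $Z_i$ be independent centered self-adjoint Hilbert--Schmidt operators with $\|Z_i\|\le H$ and $\sum_i\E Z_i^2\preceq V$, where $V$ is trace class and $\|V\|\le v$. For $y\ge\sqrt v+H/3$,
\[ \PP\Big(\Big\|\sum_iZ_i\Big\|>y\Big)\le8\Big(1+\frac{\tr V}v\Big)\exp\Big(-\frac{y^2/2}{v+Hy/3}\Big)\,. \]
\end{prop}

The theorem in \cite{Tr} is one-sided and is stated for matrices with $\|V\|=v$. To obtain the form above, apply it to the finite-dimensional compressions of $\pm Z_i$, after raising the top eigenvalue of the compression of $V$ to $v$, and let the dimension tend to infinity.

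\begin{prop}[Operator monotonicity and concavity, \cite{Bh}, Chapter V]\label{prop:LH}
Let $0\le a\le1$. If $0\preceq Y\preceq Y'$, then $Y^a\preceq Y'^a$. If $Y$ is a uniformly bounded random positive operator, then $\E[Y^a]\preceq(\E Y)^a$.
\end{prop}

\begin{prop}[Khintchine--Kahane inequality, \cite{LO}]\label{prop:KK}
For independent random signs $\eps_i$ and vectors $z_i$ in a Hilbert space, $\E\|\sum_i\eps_iz_i\|\ge2^{-1/2}(\sum_i\|z_i\|^2)^{1/2}$.
\end{prop}

\end{document}
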